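\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\op}[2]{\ket{#1}\bra{#2}}
\newcommand{\ev}[1]{\langle#1\rangle}
\newcommand{\dg}{^\dagger}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\g}{\mathrm g}
\newcommand{\e}{\mathrm e}

\begin{document}

\title{Pure steady states and fidelity barriers for entangled environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

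\begin{abstract}
We determine which pure states of $n$ non-interacting, finite-dimensional systems can be prepared by coupling each system weakly to its own part of an entangled Markovian environment. The bath state and the local couplings are arbitrary. We find that (1) a pure state can be the unique steady state if and only if it is a tensor product of two-party states, none of them maximally entangled, and (2) a pure state of qubits can be approached by a time-dependent sequence of baths if and only if it is a product of one- and two-qubit states. For GHZ states of five or more qubits, and for two-dimensional cluster states on a large torus, the fidelity can never be raised above $2/3$. Mixed states behave differently: for every $n\ge3$, a bath that contains only one entangled pair at a time drives $n$ atoms to a genuinely multipartite entangled steady state.
\end{abstract}

\maketitle

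\section{Introduction}

Distant quantum systems can become entangled without interacting. If each is coupled to its own part of an entangled reservoir, they may relax to an entangled steady state with no measurement, feedback or communication. This was predicted for two atoms in two-mode squeezed light \cite{KraCir}, has been demonstrated with superconducting qubits \cite{Andres}, and has been analyzed for general two-channel photon sources \cite{Gigon}.

Daryanoosh, Baragiola, Guff and Gilchrist \cite{Dar} formulated the $n$-party problem in terms of repeated interactions with a stream of entangled qubits. For two atoms they found that Bell states can be approached, but are exceptional points at which the steady state is not unique. For $n>2$ they showed that only one- and two-qubit marginals of the bath enter the master equation (ME), so that the coherence of a Greenberger--Horne--Zeilinger (GHZ) bath has no effect. This rules out certain \emph{baths}, but it does not rule out any \emph{target state}. They left open whether a bath with suitable pairwise entanglement, or a sequence of baths, can entangle all $n$ systems, and they suggested cluster states as a target.

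Later work does not, to our knowledge, settle this question. Cattaneo \emph{et al.} \cite{Cat} showed that the coefficients of the ME in this model are constrained. Pocklington and Clerk \cite{Poc} proved that a maximally entangled state of \emph{two} parties cannot be reached when the jump operators are sums of local terms, even if an interaction Hamiltonian is allowed, and they bounded the relaxation rate of nearby states. Pure multiqubit entanglement can be stabilized when several qubits share a cascaded channel \cite{Sta,Agu}, but those qubits signal to each other. Other no-go theorems assume a strictly single-site jump operator \cite{Sau}, jump operators confined to given neighborhoods \cite{Tic}, or collective spin operators and a symmetry \cite{Deb}. The jump operators produced by an entangled bath can extend over all the parties and need have no symmetry.

Here we answer the question for arbitrary baths and arbitrary local couplings. We classify the pure states that can be unique steady states, for any number of parties of any finite dimensions (Theorem~\ref{t:exact}). The example of the Bell state shows that an exact classification does not decide what can be done approximately. We therefore prove that every genuinely entangled pure state of three or more qubits is surrounded by a fidelity barrier that no time-dependent protocol can cross (Theorem~\ref{t:barrier}), and we give barriers that do not depend on $n$ for GHZ and cluster states (Theorem~\ref{t:explicit}). Finally, we show that pairwise entangled baths do produce genuinely multipartite entangled \emph{mixed} steady states (Theorem~\ref{t:mixed}).

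Section~\ref{s:model} sets up the model. Section~\ref{s:two} treats two parties and Sec.~\ref{s:general} the general case. Sequences of baths are the subject of Sec.~\ref{s:seq}, and pairwise entangled baths that of Sec.~\ref{s:pair}. We conclude in Sec.~\ref{s:con}. The longer derivations are in the appendices.

\section{Repeated interaction with a bath of $n$ entangled ancillae}\label{s:model}

Party $\ell=1,\dots,n$ holds a finite-dimensional space $\mathscr H_\ell$ with a basis $S_{\ell a}$ of traceless Hermitian operators. We write $i=(\ell,a)$, and call an operator \emph{one-body} if it is a sum of single-party terms. In each interval $\Delta t$, fresh ancillae arrive in a joint state $\rho_E$, and party $\ell$ interacts with ancilla $\ell$ only:
\begin{equation}
H_I=\sum_{\ell,a}S_{\ell a}\otimes B_{\ell a},
\end{equation}
where $B_{\ell a}$ is a Hermitian operator on ancilla $\ell$. The second-order expansion used in Ref.~\cite{Dar} gives $\dot\rho=\cL\rho$, with
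\begin{equation}\label{ME}
\cL\rho=-i[H,\rho]+\sum_{i,j}C_{ij}\Big(S_i\rho S_j-\tfrac12\{S_jS_i,\rho\}\Big),
\qquad C_{ij}=\Delta t\,\Tr(\rho_EB_jB_i).
\end{equation}
The Hamiltonian $H$ is one-body and includes any local driving. The matrix $C$ is positive semidefinite. Operators on different ancillae commute, so
\begin{equation}\label{real}
C_{ij}\ \text{is real whenever $i$ and $j$ belong to different parties}
\end{equation}
(compare Ref.~\cite{Cat}). We call $\cL$ a \emph{remote generator} if it has the form in Eq.~\eqref{ME} with $H$ one-body and with any $C\ge0$ that obeys Eq.~\eqref{real}. This class contains the MEs of Ref.~\cite{Dar} for finite-dimensional systems, the MEs for broadband multimode squeezed light with one channel per party, and all single-party noise. It is closed under sums and local unitaries.

Writing $C=\sum_\mu c_\mu c_\mu\dg$ gives $\cL=-i[H,\cdot]+\sum_\mu\cD[L_\mu]$, where $\cD[L]\rho=L\rho L\dg-\frac12\{L\dg L,\rho\}$ and
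\begin{equation}
L_\mu=\sum_ic_{\mu i}S_i=\sum_\ell A_{\mu\ell}.
\end{equation}
Here $A_{\mu\ell}$ acts on party $\ell$. Condition \eqref{real} becomes
\begin{equation}\label{R}
\sum_\mu A_{\mu\ell}\otimes A_{\mu m}\dg=\sum_\mu A_{\mu\ell}\dg\otimes A_{\mu m}\qquad(\ell\ne m).
\end{equation}
This identity survives if we apply to each party a linear map that commutes with taking adjoints. Examples are subtracting a trace or a mean value, and compressing to a subspace.

\begin{lemma}[No signalling]\label{l:marg}
The marginal on any set $\Lambda$ of parties evolves under the remote generator obtained by keeping only the terms of $H$ and $L_\mu$ that act in $\Lambda$.
\end{lemma}
\begin{proof}
For $O$ acting in $\Lambda$, insert $L_\mu=L_{\mu\Lambda}+L_{\mu\Lambda^c}$ into $\frac12\sum_\mu(L_\mu\dg[O,L_\mu]+[L_\mu\dg,O]L_\mu)$. The terms involving $\Lambda^c$ are
$\frac12\sum_\mu([O,L_{\mu\Lambda}]\otimes L_{\mu\Lambda^c}\dg-[O,L_{\mu\Lambda}\dg]\otimes L_{\mu\Lambda^c})$, which vanish by Eq.~\eqref{R}.
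\end{proof}

We use three standard facts about finite-dimensional Lindblad equations \cite{Kra08,Bau}.
\begin{itemize}
\item[(F1)] The support of a steady state is invariant under each $L_\mu$, and states supported in it remain so. If the steady state is not unique, there are two with orthogonal supports.
\item[(F2)] If $\op\psi\psi$ is steady, then $L_\mu\psi=\alpha_\mu\psi$, and $\psi$ is an eigenvector of the one-body Hamiltonian $H'=H+\frac i2\sum_\mu(\alpha_\mu^*L_\mu-\alpha_\mu L_\mu\dg)$. Moreover $\cL=-i[H',\cdot]+\sum_\mu\cD[L_\mu-\alpha_\mu]$, so the population of $\psi$ never decreases.
\item[(F3)] The time average of any trajectory converges to a steady state. Hence a projector other than $0$ and $1$ that commutes with $H$ and all $L_\mu$ rules out uniqueness.
\end{itemize}
By (F2) and (F3), a unique steady state that is pure attracts every initial state.

\section{Two remote systems interacting with a copy of the target}\label{s:two}

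We begin with the construction that supplies the positive half of the classification. Let $\ket\psi=\sum_{j=1}^d\sqrt{p_j}\ket{jj}$ with $d\ge2$ and all $p_j>0$. Prepare the two ancillae in $\psi$, and let $H_I=\lambda(\mathrm{SWAP}_1-\mathrm{SWAP}_2)$, where $\mathrm{SWAP}_\ell$ exchanges party $\ell$ with its ancilla. This is a two-sided version of partial-swap thermalization \cite{Sca}. With $E_{jk}=\op jk$ and in units of $\lambda^2\Delta t$, the jump operators are
\begin{equation}\label{Ljk}
L_{jk}=\sqrt{p_j}\,E_{jk}\otimes1-\sqrt{p_k}\,1\otimes E_{kj}.
\end{equation}
They obey Eq.~\eqref{R} and annihilate $\psi$. Dark-state relations of this form appear in Ref.~\cite{Poc}. The first-order Hamiltonian is proportional to the difference of the two marginals of $\psi$. It also annihilates $\psi$, and it may be kept or dropped in what follows.

\begin{lemma}\label{l:two}
If the $p_j$ are not all equal, $\psi$ is the unique steady state.
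\end{lemma}
\begin{proof}
Identify $\sum T_{ab}\ket{ab}$ with the matrix $T$, so that $\psi$ is $D=\mathrm{diag}(\sqrt{p_j})$. Then $L_{jk}(XD)=\sqrt{p_j}\,[E_{jk},X]D$. The nonzero subspaces invariant under all $L_{jk}$ therefore correspond to the nonzero ideals of $\mathfrak{gl}_d$. They are $\mathbb CD$, $\mathfrak{sl}_dD$ and the whole space.

Let $\rho$ be steady, with support $\mathcal U$. Then $0=\bra\psi\cL\rho\ket\psi=\sum_{jk}\bra\psi L_{jk}\rho L_{jk}\dg\ket\psi$, so $L_{jk}\mathcal U\perp\psi$. If $\mathcal U\neq\mathbb CD$, the spaces $L_{jk}\mathcal U$ span $\mathfrak{sl}_dD$. Thus $\Tr(XD^2)=0$ for all traceless $X$, and the $p_j$ are all equal.
\end{proof}

\section{General case: Pure steady states for $n$-party environments}\label{s:general}

Running this construction on several pairs at once gives every pure state that can be stabilized.

\begin{theorem}\label{t:exact}
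A pure state $\psi$ is the unique steady state of some remote generator if and only if, up to local isometries,
\begin{equation}\label{network}
\ket\psi=\bigotimes_{\ell<m}\ket{\psi_{\ell m}},
\end{equation}
where each $\psi_{\ell m}$ is shared by parties $\ell$ and $m$ alone, and is either unentangled or has nonzero Schmidt coefficients that are not all equal.
\end{theorem}

For qubits these are the products of one-qubit states and non-maximally entangled pairs. In any dimension, GHZ and W states of three or more parties are excluded, as are connected qubit graph states, even if each party has additional levels at its disposal.

\subsection{The Lie algebra of the jump operators}

The commutator of two one-body operators is one-body. If $\psi$ is an eigenvector of the jump operators, it is therefore an eigenvector of a whole Lie algebra of one-body operators. Equation~\eqref{R} strongly restricts this algebra. Let $\pi_\ell(X)$ denote the component on party $\ell$ of a traceless one-body operator $X$.

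\begin{lemma}\label{l:lie}
Let $\psi$ have invertible one-party marginals. Suppose that it is an eigenvector of the jump operators $L_\mu$ of a remote generator, and of a Hermitian one-body operator $H'$, which may be zero. Let $\fg$ be the complex Lie algebra generated by their traceless parts. Then $\fg=\fz\oplus\fs_1\oplus\dots\oplus\fs_R$, where:
\begin{itemize}
\item[(a)] the center $\fz$ consists of normal operators, and each $\fs_r$ is a simple ideal that annihilates $\psi$;
\item[(b)] $\pi_\ell(\fg)$ and $\pi_\ell(\fs_r)$ are closed under adjoints;
\item[(c)] each $\fs_r$ is closed under adjoints, or acts on exactly two parties.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{a:lie}. Part (c) is a monogamy statement. An ideal that is closed under adjoints cannot pump population into its own kernel, and only ideals shared by two parties can avoid being closed.

\subsection{Necessity}

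Let $\psi$ be the unique steady state. We first pass to the supports $\Pi_\ell$ of its one-party marginals. By Lemma~\ref{l:marg} each marginal is steady for its own generator. By (F1), states supported in $\Pi=\bigotimes_\ell\Pi_\ell$ then remain so. This implies $L_\mu\Pi=\Pi L_\mu\Pi$, and on such states $\cL$ has Hamiltonian $\Pi H\Pi$ and jump operators $\Pi L_\mu\Pi$. The restricted generator is remote and has $\psi$ as its unique steady state. We may therefore assume that all marginals are invertible, and apply Lemma~\ref{l:lie} with $H'$ from (F2).

By (F3), no projector other than $0$ and $1$ commutes with $\fg$. With (b), this shows that $\pi_\ell(\fg)$ acts irreducibly on $\mathscr H_\ell$. Hence $\pi_\ell(\fz)$ consists of traceless scalars and is zero. The unital algebras generated by the $\pi_\ell(\fs_r)$ commute, are closed under adjoints, and together generate all operators on $\mathscr H_\ell$. Consequently there is a unitary factorization
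\begin{equation}
\mathscr H_\ell=\bigotimes_r\mathscr V_{\ell r},
\end{equation}
in which $\pi_\ell(\fs_r)$ acts irreducibly on $\mathscr V_{\ell r}$ and trivially on the other factors.

Suppose that some $\fs_r$ is closed under adjoints. The projector onto its common kernel then commutes with $\fs_r$. It acts only on $\bigotimes_\ell\mathscr V_{\ell r}$, so it commutes with all of $\fg$. It is not $0$, because $\psi$ lies in the kernel, and it is not $1$. This is a contradiction.

By (c), every $\fs_r$ thus acts on exactly two parties $\ell,m$. By Schur's lemma its kernel in $\mathscr V_{\ell r}\otimes\mathscr V_{mr}$ is spanned by one vector $\psi_r$, of full Schmidt rank. Hence $\psi=\bigotimes_r\psi_r$. If $\psi_r$ were maximally entangled, then in its Schmidt basis $\fs_r=\{X\otimes1-1\otimes X^T:X\in\pi_\ell(\fs_r)\}$. By (b) this is closed under adjoints, which we have excluded. So each $\psi_r$ has unequal Schmidt coefficients, and so does any tensor product of them. Grouping the $\psi_r$ by pairs of parties gives Eq.~\eqref{network}.

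\subsection{Sufficiency}

Given Eq.~\eqref{network}, use the jump operators \eqref{Ljk} for each entangled $\psi_{\ell m}$, and extend their components by zero outside the supports $\Pi_\ell$. Add local jumps $\op sx$, where $s$ is a fixed unit vector in the support and $x$ runs over an orthonormal basis of its complement. The resulting generator is remote. The expectation of $1-\Pi_\ell$ decays exponentially, so every steady state is supported in $\Pi$. There the pairs evolve independently. By Lemma~\ref{l:two} the marginal of a steady state on each pair is the pure state $\psi_{\ell m}$, so the steady state is $\psi$. This completes the proof of Theorem~\ref{t:exact}.

Each hypothesis is needed. Without uniqueness, a GHZ state is steady under $\cD[\sigma_1^z-\sigma_2^z]$. Without weak coupling, one full swap transfers any bath state to the systems. Without finite dimension, cavities fed by multimode squeezed light relax to multipartite pure Gaussian states (see Ref.~\cite{Kog} for their dissipative preparation).

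\section{Remote atoms interacting with a sequence of baths}\label{s:seq}

Now let the parties be qubits, with $S_{\ell a}=\sigma_\ell^a$. A \emph{protocol} is an evolution under a piecewise continuous family $\cL_t$ of remote generators, interrupted by local unitaries if desired. There is no limit on the rates or on the duration. We measure progress toward a target $\psi$ by
\begin{equation}
\cF_\psi(\rho)=\max_{U\in SU(2)^{\otimes n}}\bra\psi U\dg\rho\,U\ket\psi .
\end{equation}
A state is \emph{genuinely entangled} if it is not a mixture of states that each factorize across some bipartition.

\subsection{A barrier around every genuinely entangled state}

\begin{theorem}\label{t:barrier}
For every genuinely entangled pure state $\psi$ of $n\ge3$ qubits there is a number $\cF_*<1$ such that every protocol satisfies
\begin{equation}\label{barrier}
\cF_\psi(\rho(t))\le\max\{\cF_*,\cF_\psi(\rho(0))\}\qquad\text{for all }t\ge0 .
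\end{equation}
\end{theorem}

We first reduce the theorem to an inequality at one instant. By Danskin's theorem \cite{Dan}, the right derivative of $\cF_\psi(\rho(t))$ is the largest value of $\bra\psi U\dg(\cL_t\rho)U\ket\psi$ over the maximizers $U$. Remote generators are closed under local unitaries, so we may take $U=1$. Stationarity with respect to $U$ then gives
\begin{equation}\label{crit}
\bra\psi[A,\rho]\ket\psi=0\qquad\text{for every one-body }A .
\end{equation}
It is enough to show that
\begin{equation}\label{goal}
\bra\psi\cL\rho\ket\psi\le0\quad\text{for all remote $\cL$, whenever Eq.~\eqref{crit} holds and } f:=\bra\psi\rho\ket\psi\ge\cF_* .
\end{equation}
Indeed, the continuous function $\cF_\psi(\rho(t))$ is then nonincreasing whenever it exceeds $\cF_*$.

By Eq.~\eqref{crit} the Hamiltonian drops out, and
\begin{equation}\label{M}
\bra\psi\cL\rho\ket\psi=-\Tr(CM),\qquad
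M_{ji}=\bra\psi\tfrac12\{S_jS_i,\rho\}-S_i\rho S_j\ket\psi .
\end{equation}
The matrix $M$ is Hermitian. As $f\to1$ it tends to the covariance matrix $G_{ji}=\ev{S_jS_i}-\ev{S_j}\ev{S_i}$ of $\psi$. We have $G\ge0$, but $G$ can have a large kernel, so $M$ need not be positive near $\psi$. The remedy comes from Eq.~\eqref{real}: $\Im C$ is block diagonal, with one $3\times3$ block per party. We may therefore change the off-diagonal blocks of $\Im M$ freely without changing $\Tr(CM)$.

Let
\begin{equation}
\fk=\Big\{a\in\mathbb R^{3n}:\psi\text{ is an eigenvector of }\sum_ia_iS_i\Big\},\qquad\fw=\fk^\perp .
\end{equation}
The space $\fk$ is the Lie algebra of local unitary symmetries of $\psi$, and $G\fk=0$. The following two lemmas are proved in Appendix~\ref{a:barrier}, for $\psi$ as in the theorem.

\begin{lemma}\label{l:ext}
There is a linear map $\mathcal E$ that sends any real antisymmetric $3n\times3n$ matrix $K$ to a real antisymmetric matrix with the same diagonal blocks and with $\mathcal E(K)\fk=0$.
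\end{lemma}

\begin{lemma}\label{l:strict}
There is a real antisymmetric $Y_0$, with zero diagonal blocks and $Y_0\fk=0$, such that $G+iY_0$ is positive definite on the complexification $\fw_{\mathbb C}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:barrier}]
For real $a,b$, put $A=\sum a_iS_i$ and $B=\sum b_iS_i$. Then
\begin{equation}
a^T(\Re M)b=\tfrac14\bra\psi[A,[B,\rho]]+[B,[A,\rho]]\ket\psi=\tfrac12\bra\psi[A,[B,\rho]]\ket\psi .
\end{equation}
The last step uses the Jacobi identity and Eq.~\eqref{crit} for $[A,B]$. The right side vanishes for $a\in\fk$, so $(\Re M)\fk=0$. Define
\begin{equation}
M'=\Re M+i\big[\Im G+Y_0+\mathcal E(\Im M-\Im G)\big].
\end{equation}
This Hermitian matrix annihilates $\fk$ and tends to $G+iY_0$ as $f\to1$. By Lemma~\ref{l:strict} there is an $\cF_*<1$, depending only on $\psi$, such that $M'\ge0$ for $f\ge\cF_*$. The matrices $M$ and $M'$ differ only in the off-diagonal blocks of their imaginary parts. Hence $\Tr(CM)=\Tr(CM')\ge0$, which is Eq.~\eqref{goal}.
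\end{proof}

If $\psi$ is not an eigenvector of any nonzero traceless one-body operator, then $G>0$ and neither lemma is needed. For such states Theorem~\ref{t:barrier} holds in any finite local dimension.

\begin{corollary}
Starting from a fully separable state, protocols can approach a pure state of $n$ qubits arbitrarily closely if and only if it is a product of one- and two-qubit states.
\end{corollary}
\begin{proof}
Such products are limits of the attracting states of Theorem~\ref{t:exact}. Any other pure state has a genuinely entangled factor $\psi'$ on at least three qubits. By Lemma~\ref{l:marg} the marginal on those qubits undergoes a protocol. It starts with $\cF_{\psi'}$ no larger than the maximal fidelity of $\psi'$ with a product state, which is below one. Theorem~\ref{t:barrier} now applies.
\end{proof}

The barrier also bounds every unique steady state, pure or mixed. Such a state is the time average of the trajectory that starts from $1/2^n$, and $\cF_\psi$ is convex. Its fidelity is therefore at most $\max\{\cF_*,2^{-n}\}$, however slowly it is reached.

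\subsection{GHZ and cluster states}

A state is \emph{4-uniform} if all its four-qubit marginals are maximally mixed.

\begin{theorem}\label{t:explicit}
Equation~\eqref{barrier} holds with $\cF_*=2/3$ for the GHZ state of $n\ge5$ qubits and for every 4-uniform state. This includes the square-lattice cluster state on a torus with both sides at least $9$. For the GHZ states of three and four qubits it holds with $\cF_*=\cos^2(\pi/8)<0.854$.
\end{theorem}

The proof is in Appendix~\ref{a:explicit}. We do not claim that these constants are optimal. A product state already has GHZ fidelity $1/2$, so for $n\ge5$ the best GHZ fidelity attainable from separable states lies between $1/2$ and $2/3$.

\section{Remote atoms interacting with a pairwise entangled bath}\label{s:pair}

The barrier does not forbid genuine multipartite entanglement in mixed states. To produce it we use the original model of Ref.~\cite{Dar}. Two-level atoms, with lowering operators $\sigma_\ell=\op\g\e_\ell$, exchange excitations with bath qubits at equal rates, which we set to one. Label the $n\ge3$ atoms around a ring, and take
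\begin{equation}\label{bath}
\rho_E=\frac1n\sum_{\ell=1}^n\op\phi\phi_{\ell,\ell+1}\otimes\op{\g\cdots\g}{\g\cdots\g}_{\rm rest},
\qquad\ket\phi=\sqrt{1-\epsilon^2}\,\ket{\g\g}+\epsilon\ket{\e\e}.
\end{equation}
Each round contains a single entangled pair, so this bath is not genuinely entangled. The generator is
\begin{equation}\label{ring}
\cL=\frac1n\sum_{\ell}\Big(\cD\big[\sqrt{1-\epsilon^2}\,\sigma_\ell+\epsilon\sigma_{\ell+1}\dg\big]
+\cD\big[\sqrt{1-\epsilon^2}\,\sigma_{\ell+1}+\epsilon\sigma_\ell\dg\big]
+\sum_{m\ne\ell,\ell+1}\cD[\sigma_m]\Big).
\end{equation}

\begin{theorem}\label{t:mixed}
For every $n\ge3$ and $0<\epsilon\le1/(4n)$, Eq.~\eqref{ring} has a unique steady state, and this state is genuinely entangled.
\end{theorem}
\begin{proof}
Every $\sigma_m$ occurs as a jump operator. By (F1) the support of every steady state contains $\ket{\g\cdots\g}$, and so the steady state is unique.

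\emph{Marginals.} Put $p=2\epsilon^2/n$, $q=\epsilon\sqrt{1-\epsilon^2}/n$ and $e_\ell=\sigma_\ell\dg\sigma_\ell$. By Lemma~\ref{l:marg}, two neighbors evolve under
\begin{equation}
\dot\rho=\sum_{\ell=1,2}\big((1-p)\cD[\sigma_\ell]+p\,\cD[\sigma_\ell\dg]\big)\rho
-q[\sigma_1,[\sigma_2,\rho]]-q[\sigma_1\dg,[\sigma_2\dg,\rho]].
\end{equation}
The stationarity conditions for $\ev{e_\ell}$, $P=\ev{e_1e_2}$ and $s=\ev{\sigma_1\sigma_2}$ are
\begin{equation}
\ev{e_\ell}=p,\qquad P=p^2-q\Re s,\qquad s=-q(1-4p+4P).
\end{equation}
They give $s=-q(1-2p)^2/(1-4q^2)\le-q(1-4p)$. For $\ket u=\ket{\e\e}+q\ket{\g\g}$ we obtain
\begin{equation}\label{u}
\bra u\rho\ket u\le P+2qs+q^2=p^2+qs+q^2\le p^2+4pq^2\le2p^2,
\end{equation}
where we used $q^2\le p/(2n)$.

\emph{Witness.} We use an argument on matrix elements in the spirit of Ref.~\cite{Guh}. With $N=\sum_\ell e_\ell$, define
\begin{equation}
\mathcal W=\sum_\ell\op uu_{\ell,\ell+1}+(q+q^2)N-q^2 .
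\end{equation}
Let a pure state $\chi$ factorize across some bipartition. Some neighbors $\ell$ and $m=\ell+1$ lie on opposite sides of it. Label the amplitudes of $\chi$ by the set of excited atoms. Then $\chi_\emptyset\chi_{\ell m}=\chi_\ell\chi_m$. With $y=\chi_{\ell m}+q\chi_\emptyset$ this reads $q\chi_\emptyset^2=\chi_\emptyset y-\chi_\ell\chi_m$. Multiplying by $2q$ and using $2|vw|\le|v|^2+|w|^2$ twice gives
\begin{equation}
q^2|\chi_\emptyset|^2\le|y|^2+q\big(|\chi_\ell|^2+|\chi_m|^2\big).
\end{equation}
In the state $\chi$ we have $|\chi_\emptyset|^2\ge1-\ev N$, $|\chi_\ell|^2+|\chi_m|^2\le\ev N$ and $|y|^2\le\ev{\op uu_{\ell m}}$. Hence $\ev{\mathcal W}\ge0$ for $\chi$, and for all mixtures of such states.

In the steady state $\ev N=2\epsilon^2$, and Eq.~\eqref{u} gives
\begin{equation}
\frac{\ev{\mathcal W}}{q^2}\le\frac{8n\epsilon^2}{1-\epsilon^2}+\frac{2n\epsilon}{\sqrt{1-\epsilon^2}}+2\epsilon^2-1
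\le\Big(\frac16+\frac12\Big)\frac{144}{143}+\frac1{72}-1<0 .
\end{equation}
\end{proof}

The entanglement certified here is small, but it is detected by nearest-neighbor correlations alone. The atoms accumulate pair amplitudes from many rounds, and the effect resembles the activation of genuine entanglement from several copies of a biseparable state \cite{Yam}. Here it occurs autonomously and with one qubit per party.

\section{Conclusion}\label{s:con}

For finite-dimensional systems at weak coupling, an entangled Markovian environment can stabilize pure entanglement only between pairs of parties. The exceptional Bell points of Ref.~\cite{Dar} and the absence of multipartite pure steady states have one cause: a simple ideal of the algebra of jump operators that is closed under adjoints yields a conserved projector. For qubits the two cases differ in robustness. Bell states are limits of stabilizable states, whereas every genuinely entangled state of three or more qubits lies behind a fidelity barrier.

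The open question of Ref.~\cite{Dar} therefore has a two-part answer. Pairwise entangled baths can entangle all $n$ atoms genuinely. However, no bath or sequence of baths can bring them close to a GHZ, W or cluster state.

Two problems remain. One is to find the optimal barriers. The other is to extend the approximate classification to all states of higher-dimensional systems, and to determine how the barriers depend on the number of auxiliary levels. Theorem~\ref{t:exact} allows such levels, but Theorems~\ref{t:barrier} and \ref{t:explicit} do not.

\appendix

\section{Structure of the Lie algebra}\label{a:lie}

We prove Lemma~\ref{l:lie}. Expectation values are taken in $\psi$.

\emph{Step 1: $\pi_\ell(\fg)$ is closed under adjoints.} Fix $\ell$, and put $A_\mu=A_{\mu\ell}-\ev{A_{\mu\ell}}$ and $A_\mu'=\sum_{m\ne\ell}(A_{\mu m}-\ev{A_{\mu m}})$. Then $A_\mu'\psi=-A_\mu\psi$, and Eq.~\eqref{R} gives $\sum_\mu A_\mu\otimes A_\mu'^\dagger=\sum_\mu A_\mu\dg\otimes A'_\mu$. For an operator $X$ on party $\ell$, apply the functional $O\mapsto\ev{X\otimes O}$ to the second factor. The result is a detailed-balance relation,
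\begin{equation}\label{db}
\sum_\mu A_\mu\ev{A_\mu\dg X}=\sum_\mu A_\mu\dg\ev{XA_\mu}.
\end{equation}
The marginal is invertible, so $(V,X)=\ev{V\dg X}$ and $(V,X)'=\ev{XV\dg}$ are inner products. For any inner product, the map $X\mapsto\sum_\mu V_\mu(V_\mu,X)$ has range $\mathrm{span}\{V_\mu\}$. Comparing the ranges of the two sides of Eq.~\eqref{db} gives $\mathrm{span}\{A_\mu\}=\mathrm{span}\{A_\mu\dg\}$. The same holds for the traceless parts. The component of $H'$ is Hermitian, so $\pi_\ell(\fg)$ is closed under adjoints.

\emph{Step 2: parts (a) and (b).} By Step 1, the faithful representation $\bigoplus_\ell\pi_\ell$ of $\fg$ is completely reducible. A finite-dimensional complex Lie algebra with a faithful, completely reducible, finite-dimensional representation is the direct sum of its center and simple ideals \cite{Bou}. If $X\in\fz$, then $\pi_\ell(X)$ commutes with $\pi_\ell(X)\dg\in\pi_\ell(\fg)$ for every $\ell$, so $X$ is normal. The line $\mathbb C\psi$ is a one-dimensional representation of $\fg$, so each $\fs_r$ annihilates it.

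Let $\Lambda_r$ be the set of parties with $\pi_\ell(\fs_r)\ne0$. For $\ell\in\Lambda_r$, the map $\pi_\ell$ is injective on $\fs_r$, and its image is a simple ideal of $\pi_\ell(\fg)$. The adjoint of this image is also a simple ideal. If the two were different they would commute, and every element of $\pi_\ell(\fs_r)$ would be normal. This is impossible, because root vectors act as nonzero nilpotent matrices. This proves (b).

The algebra $\pi_\ell(\fg)$ is the direct sum of $\pi_\ell(\fs_r)$ and its centralizer, which is the image of the remaining summands of $\fg$. Both are closed under adjoints. The projection onto $\pi_\ell(\fs_r)$ therefore commutes with taking adjoints.

\emph{Step 3: part (c).} The set $\Lambda_r$ has at least two elements, because no nonzero single-party operator annihilates $\psi$. For $\ell\in\Lambda_r$ define $J_\ell:\fs_r\to\fs_r$ by $\pi_\ell(J_\ell X)=\pi_\ell(X)\dg$. This map is antilinear and reverses brackets. Let $X_\mu$ and $X_H$ be the components in $\fs_r$ of $L_\mu$ and $H'$. They generate $\fs_r$, and $J_\ell X_H=X_H$ for all $\ell\in\Lambda_r$. Projecting Eq.~\eqref{R} onto $\fs_r$ in both factors gives
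\begin{equation}
\sum_\mu X_\mu\otimes J_mX_\mu=\sum_\mu J_\ell X_\mu\otimes X_\mu\qquad(\ell\ne m\in\Lambda_r).
\end{equation}

Suppose that $|\Lambda_r|\ge3$. Given $m,m'\in\Lambda_r$, choose $\ell\in\Lambda_r$ different from both. The right side does not depend on $m$, so $\sum_\mu X_\mu\otimes(J_m-J_{m'})X_\mu=0$. Fix any inner product on $\fs_r$ and apply $(X,\cdot)$ to the first factor. By antilinearity, $J_m-J_{m'}$ annihilates $\sum_\mu X_\mu(X_\mu,X)$ for every $X$. It therefore annihilates every $X_\mu$, as in Step 1.

The set on which $J_m$ and $J_{m'}$ agree is a subalgebra, and it contains the generators. Thus all the $J_m$ equal one map $J$. For $X\in\fs_r$ we then have $X\dg=\sum_\ell\pi_\ell(X)\dg=JX\in\fs_r$. This proves (c).

\section{The two matrix lemmas}\label{a:barrier}

Here $\psi$ is a genuinely entangled state of $n\ge3$ qubits, so its one-qubit marginals are invertible. We will use the following observation twice.

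\smallskip
$(\ast)$ \emph{No simple Lie algebra of one-body operators that annihilates $\psi$ acts on exactly two qubits.}
\smallskip

\noindent Such an algebra would act irreducibly on each of the two qubits. By Schur's lemma its kernel on the pair would be one-dimensional, and $\psi$ would factorize.

\subsection{Proof of Lemma~\ref{l:ext}}

Write $u\in\mathbb R^{3n}$ as $(u_1,\dots,u_n)$ with $u_\ell\in\mathbb R^3$. The space $\fk$ is a Lie algebra under the sitewise cross product. Its projection $\fk_\ell$ on site $\ell$ has dimension $0$, $1$ or $3$. (The block structure of such algebras is known \cite{Lyo}; we derive what we need.) Given an antisymmetric $3\times3$ matrix $K$ and a site $\ell$, we construct an antisymmetric $Y$, linear in $K$, with $Y\fk=0$, with diagonal block $K$ at $\ell$, and with all other diagonal blocks zero. Summing over $\ell$ then defines $\mathcal E$.

If $\dim\fk_\ell\le1$, choose axes such that $\fk_\ell$ lies along $z$. No nonzero element of $\fk$ is supported on site $\ell$ alone. Hence there is a linear functional $\varphi$ that vanishes on $\fk$ and equals $u_{\ell z}$ on vectors supported at $\ell$. Put $\beta u=(u_{\ell x},u_{\ell y},\varphi(u))$ and $Y=\beta^TK\beta$. The map $\beta$ annihilates $\fk$ and is the identity on site $\ell$. On any other site it has rank at most one, so that diagonal block of $Y$ vanishes.

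Now let $\dim\fk_\ell=3$. As a subalgebra of $\mathfrak{su}(2)^{\oplus n}$, $\fk$ is the direct sum of its center and simple ideals. One simple ideal projects onto $\fk_\ell$. At every site where this ideal has nonzero projection, that projection is an isomorphism onto $\mathfrak{su}(2)$. The other summands commute with it, and so project to zero there. By $(\ast)$ there are at least two such sites $m,m'$ besides $\ell$. Thus there are fixed matrices $O,O'$ with $a_\ell=Oa_m=O'a_{m'}$ for all $a\in\fk$. Put
\begin{equation}
\beta u=u_\ell-Ou_m,\qquad\beta'u=u_\ell-O'u_{m'},\qquad Y=\tfrac12\big(\beta^TK\beta'+\beta'^TK\beta\big).
\end{equation}
Both maps annihilate $\fk$ and are the identity on site $\ell$. On every other site at least one of them vanishes. So $Y$ has the required properties.

\subsection{Proof of Lemma~\ref{l:strict}}

Let $\mathcal Y$ be the space of real antisymmetric matrices with zero diagonal blocks that annihilate $\fk$. Suppose that $G+i\mathcal Y$ contains no matrix that is positive definite on $\fw_{\mathbb C}$. Separate this affine space from the open cone of such matrices. We obtain a nonzero $C\ge0$, supported on $\fw_{\mathbb C}$, with $\Tr(CG)=0$ and with $\Im C$ orthogonal to $\mathcal Y$.

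Let $\Pi_\fw$ be the projector onto $\fw$. Among antisymmetric matrices, $\mathcal Y$ is the intersection of two subspaces. Its orthogonal complement is therefore the sum of their complements, namely the block-diagonal matrices and the matrices $X$ with $\Pi_\fw X\Pi_\fw=0$. Hence
\begin{equation}
\Im C=\Pi_\fw K\Pi_\fw
\end{equation}
for some block-diagonal antisymmetric $K$.

The local unitary symmetries of $\psi$ form a compact group. It acts on $\mathbb R^{3n}$ by block-diagonal rotations that preserve $\fk$, $\fw$ and $G$. Average $C$ and $K$ over this group. All the properties above persist, and $\Tr C>0$ is unchanged. Each block of $K$ now has the form $u_\ell\mapsto v_\ell\times u_\ell$ with an invariant vector $v_\ell$. Invariance implies $a_\ell\times v_\ell=0$ for all $a\in\fk$, which says that $K\fk=0$. So $\Im C=K$ is block diagonal, and $C$ defines a remote generator.

Write $C=\sum_\mu c_\mu c_\mu\dg$ with $c_\mu\in\fw_{\mathbb C}$. The identity
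$0=\Tr(CG)=\sum_\mu\|(L_\mu-\ev{L_\mu})\psi\|^2$
shows that $\psi$ is an eigenvector of every $L_\mu$. Apply Lemma~\ref{l:lie} with $H'=0$. By $(\ast)$ and part (c), every $\fs_r$ is closed under adjoints. By part (a), $\psi$ is then also an eigenvector of every $L_\mu\dg$. Hence $\Re c_\mu$ and $\Im c_\mu$ lie in $\fk$. They also lie in $\fw$, so $C=0$, a contradiction.

\section{Explicit barriers}\label{a:explicit}

We verify Eq.~\eqref{goal} for the states of Theorem~\ref{t:explicit}. Their one-qubit marginals are maximally mixed. For a jump operator $L$, the vector $\eta=L\dg\psi$ is therefore orthogonal to $\psi$, and $\nu:=\|L\psi\|^2=\|\eta\|^2$. In each case we will find vectors $\xi_\mu\perp\psi$ with $\|\xi_\mu\|\le\kappa\nu_\mu$ such that
\begin{equation}\label{split}
\bra\psi\cL\rho\ket\psi=\sum_\mu\Big(\bra{\eta_\mu}\rho\ket{\eta_\mu}-\nu_\mu f-\Re\bra{\xi_\mu}\rho\ket\psi\Big).
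\end{equation}
By the Cauchy--Schwarz inequality each term is at most $\nu[1-2f+\kappa\sqrt{f(1-f)}]$. For $\kappa=2$ this is nonpositive when $f\ge\cos^2(\pi/8)$.

If also $\xi\perp\eta$, let $w$ be the population of $\rho$ along $\xi$. The term is then at most
\begin{equation}
\nu\big[(1-f-w)-f+\kappa\sqrt{fw}\big]\le\nu\big[1-2f+\kappa^2f/4\big].
\end{equation}
For $\kappa^2=2$ this is nonpositive when $f\ge2/3$.

\subsection{4-uniform states}

Equation~\eqref{split} holds with $\xi=(L\dg L-\nu)\psi$. The expectation of a product of at most four one-body operators equals its normalized trace. Write $L=\sum_\ell c_\ell\cdot\vec\sigma_\ell$ with $c_\ell\in\mathbb C^3$, so that $\nu=\sum_\ell|c_\ell|^2$. Expanding $L\dg L$ in Pauli operators gives
\begin{equation}
\|\xi\|^2=\sum_\ell|c_\ell^*\times c_\ell|^2+\sum_{\ell<m}\sum_{a,b}\big(2\Re\,c_{\ell a}^*c_{mb}\big)^2
\le\sum_\ell|c_\ell|^4+4\sum_{\ell<m}|c_\ell|^2|c_m|^2\le2\nu^2 .
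\end{equation}
Also $\ev{\eta|\xi}=\ev{LL\dg L}$. Only terms with all three factors on one site can contribute. They vanish because the square of a traceless $2\times2$ matrix is a scalar. So $\cF_*=2/3$.

For completeness we check that the cluster state is 4-uniform (see also Ref.~\cite{Sud}). The product of the stabilizer generators over a nonempty vertex set $\Lambda$ has weight at least $|\Lambda|$. If $|\Lambda|\le4$ and both sides of the torus are at least $9$, there are two adjacent rows and two adjacent columns that miss $\Lambda$. Cut the torus between them. The site just above a topmost vertex of $\Lambda$ has exactly one neighbor in $\Lambda$, and the same holds in the other three directions. These four sites are distinct and each carries a factor $\sigma^z$, so the weight is at least five. Thus no stabilizer other than the identity is supported on four qubits.

\subsection{GHZ states}

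Let $\psi$ and $\psi_-$ be $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$, so that $\sigma_\ell^z\psi=\psi_-$. Write
\begin{equation}
L=T+\sum_\ell z_\ell\sigma_\ell^z,\qquad T=\sum_\ell T_\ell,\qquad T_\ell=a_\ell\op01_\ell+b_\ell\op10_\ell .
\end{equation}
Put $z=\sum_\ell z_\ell$ and $t^2=(|a|^2+|b|^2)/2$, where $|a|$ and $|b|$ are Euclidean norms. For $n\ge3$ we have $\nu=t^2+|z|^2$. Since $\sigma_\ell^z$ anticommutes with $T_\ell$ and commutes with the other $T_m$,
\begin{equation}
L\dg L\psi=\nu\psi+\xi+2\sum_{\ell\ne m}z_\ell^*T_m\psi_-,\qquad
\xi=(T\dg T-t^2)\psi+(zT\dg-z^*T)\psi_- .
\end{equation}
By Eq.~\eqref{real}, $\sum_\mu z_{\mu\ell}^*T_{\mu m}$ is a real combination of $\sigma_m^x$ and $\sigma_m^y$ when $\ell\neq m$. Since $\psi_-=\sigma_m^z\psi$, the last term of $L\dg L\psi$, summed over $\mu$, equals $iA\psi$ for a Hermitian one-body $A$. Its contribution to $\bra\psi\cL\rho\ket\psi$ is $-\Im\bra\psi A\rho\ket\psi$, which vanishes by Eq.~\eqref{crit}. This gives Eq.~\eqref{split}.

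Direct evaluation gives
\begin{equation}
(T\dg T-t^2)\psi=\tfrac12(|b|^2-|a|^2)\psi_-+\tfrac1{\sqrt2}(\chi_2+\chi_{n-2}),
\end{equation}
where $\chi_k$ has Hamming weight $k$, and
$\|\chi_2\|^2=\|\chi_{n-2}\|^2=\sum_{\ell<m}|a_\ell^*b_m+a_m^*b_\ell|^2\le2|a|^2|b|^2$.
Now use $\frac14(|b|^2-|a|^2)^2=t^4-|a|^2|b|^2$ and $|a|^2|b|^2\le t^4$. The squared norm of $(T\dg T-t^2)\psi$ is at most $2t^4$ if $n\ne4$, and at most $4t^4$ if $n=4$. The second part of $\xi$ has norm at most $2|z|t$ and has Hamming weights $1$ and $n-1$. It is orthogonal to the first part for $n\ge4$. Hence
\begin{align}
n\ge5:&\quad\|\xi\|^2\le2t^4+4|z|^2t^2\le2\nu^2,\nonumber\\
n=4:&\quad\|\xi\|^2\le4t^4+4|z|^2t^2\le4\nu^2,\\
n=3:&\quad\|\xi\|\le\sqrt2\,t^2+2|z|t\le2\nu .\nonumber
\end{align}
This settles $n=3$ and $n=4$.

For $n\ge5$ it remains to check that $\xi\perp\eta$. We have $\eta=T\dg\psi+z^*\psi_-$, $\bra\psi TT\dg\ket{\psi_-}=\frac12(|a|^2-|b|^2)$ and $\bra\psi T^2\ket{\psi_-}=0$. Therefore
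\begin{equation}
\ev{\eta|\xi}=\tfrac z2(|b|^2-|a|^2)+\tfrac z2(|a|^2-|b|^2)=0,
\end{equation}
and $\cF_*=2/3$.

\end{document}
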